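# Translating Robustness without Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** RoCTL\* extends CTL\* with an Obligatory operator, which quantifies over failure-free paths, and a Robustly operator, which quantifies over paths with one further failure. McCabe-Dansted, French, Reynolds and Pinchinat showed that it has the same expressive power as CTL\* and is non-elementarily more succinct. This paper gives a short proof of both facts directly from the semantics. The Robustly operator is eliminated by an explicit formula, built by inserting negations in front of subformulas. The lower bound is a pigeonhole argument on the paths of one structure. The bounds are sharper than the original ones, and they match when formulas are measured by their number of distinct subformulas: $h$ nested Robustly operators cost exactly $h$ exponentials.

**Keywords:** robustness, branching time, expressivity, succinctness

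## 1. Introduction

The logic RoCTL\* [French et al. 2007] describes how a system should behave when some of its transitions fail. The formula $O\phi$ says that $\phi$ holds if no further failure occurs. The formula $\blacktriangle\phi$ says that $\phi$ holds on the current path, and would still hold if one more failure diverted that path. Thus $O\blacktriangle Gp$ asks that $p$ remain true despite any single failure.

McCabe-Dansted et al. [2013], extending McCabe-Dansted et al. [2009], proved that these operators add succinctness to CTL\* but no expressive power. For $h$ nested Robustly operators they gave a truth-preserving translation of $(h+3)$-exponential length, and an $(h-2)$-exponential lower bound. Their translation extends LTL with automata, builds a tableau automaton for each Robustly operator, and proves it counter-free. It then determinises the automaton and applies the construction of Wilke [1999] to recover a formula. Their lower bound passes through the $\mu$-calculus and alternating tree automata.

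Expressive equivalence can also be derived from a general completeness theorem, such as that of Moller and Rabinovich [1999] for monadic path logic, or Kamp's theorem for the future fragment of LTL. Comparatively short proofs of forms of Kamp's theorem are given by Rabinovich [2014] and by ten Cate and Gastin [2026]. These routes leave the difficulty inside the theorem cited, and do not by themselves give one exponential per operator. The proof below uses no such theorem.

Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The contributions of this paper are as follows, where $C$ is an absolute constant.

- Firstly, every RoCTL\* formula $\phi$ with at most $h$ nested Robustly operators has an equivalent CTL\* formula with at most $\exp_h(C|\phi|)$ distinct subformulas, and of length at most $\exp_{h+1}(C|\phi|)$ (Theorem 4.9).
- Secondly, for $h\ge1$ and $l\ge3$ there is such a formula of length at most $C(h+l)$ for which every equivalent CTL\* formula has at least $\exp_h(l)$ distinct subformulas (Theorem 5.6).

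The translation rests on one observation. Given two paths, we can insert negations into $\phi$ so that each modified subformula behaves on the first path as the original does on the second. Along a common prefix of the two paths, the set of inserted negations can only increase lexicographically. A monotone sequence of this kind can be described by nested Until operators.

We have not found this observation in the literature, but the ingredients around it are known. Rewriting a formula according to a guessed set of subformulas is central to Esparza et al. [2018]. The final nesting of Until operators is the usual translation of very weak automata into LTL [Löding and Thomas 2000]. Boker et al. [2022] obtain a related passage from cascades of reset automata to LTL by a more involved recursion. From McCabe-Dansted et al. [2013] we take the translation of $O$ and the state formula that tests whether a deviation can start. Our hard examples are a streamlined form of their *utrees* and their prefix and suffix encodings. Our change there is to fix the structure and vary the path, which removes the need for automata.

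Section 2 recalls the logic and Section 3 records three elementary facts. Section 4 presents the translation, and Section 5 proves the lower bound.

## 2. RoCTL\*

We fix a countably infinite set of atoms. It contains a special atom $\mathbf v$, which marks the worlds entered by a failure.

**Definition 2.1.** A **structure** $M=(S,R,g)$ consists of a set $S$ of worlds, a serial relation $R$ on $S$, and a labelling $g$ of worlds by sets of atoms. A **fullpath** is a sequence $\sigma=\sigma_0\sigma_1\cdots$ with $\sigma_iR\sigma_{i+1}$ for all $i$. We write $\sigma_{\le i}$ for $\sigma_0\cdots\sigma_i$ and $\sigma_{\ge i}$ for $\sigma_i\sigma_{i+1}\cdots$. The fullpath $\sigma$ is **failure-free** iff $\mathbf v\notin g(\sigma_i)$ for all $i>0$. We call $M$ a **RoCTL-structure** iff some failure-free fullpath starts at each world. Equivalently, each world has a successor not labelled $\mathbf v$.

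**Definition 2.2.** A fullpath $\pi$ is an **$i$-deviation** from $\sigma$ iff $\pi_{\le i}=\sigma_{\le i}$ and $\pi_{\ge i+1}$ is failure-free. It is a **deviation** from $\sigma$ iff it is an $i$-deviation for some $i\ge0$.

The formulas of RoCTL\* are given by
$$\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid N\phi\mid\phi\,U\phi\mid A\phi\mid O\phi\mid\blacktriangle\phi ,$$
and CTL\* is the fragment without $O$ and $\blacktriangle$. Formulas are evaluated on the fullpaths of a structure, which we omit from the notation. The Boolean cases are classical, and the others are as follows.

- $\sigma\vDash p$ iff $p\in g(\sigma_0)$.
- $\sigma\vDash N\phi$ iff $\sigma_{\ge1}\vDash\phi$.
- $\sigma\vDash\phi\,U\psi$ iff, for some $i$, $\sigma_{\ge i}\vDash\psi$ and $\sigma_{\ge j}\vDash\phi$ for all $j<i$.
- $\sigma\vDash A\phi$ iff $\phi$ holds on every fullpath starting at $\sigma_0$.
- $\sigma\vDash O\phi$ iff $\phi$ holds on every failure-free fullpath starting at $\sigma_0$.
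- $\sigma\vDash\blacktriangle\phi$ iff $\phi$ holds on $\sigma$ and on every deviation from $\sigma$.

We use the usual abbreviations $\top,\bot,\vee,\to,\leftrightarrow,F,G,E$, and write $\triangle\phi$ for $\neg\blacktriangle\neg\phi$. The original syntax forbids $\mathbf v$ in RoCTL\* formulas, while allowing it in their translations. Our translation does not need this restriction, and our hard formulas respect it.

**Definition 2.3.** Formulas are **equivalent** ($\equiv$) iff they hold on the same fullpaths of every RoCTL-structure. A translation is **truth-preserving** iff it maps each formula to an equivalent one.

## 3. Technical Preliminaries

Let $|\phi|$ be the length of $\phi$, that is, the number of nodes in its syntax tree. Let $\|\phi\|$ be its number of distinct subformulas. The syntax tree is at most binary and no subformula repeats along a branch, so
$$\|\phi\|\le|\phi|<2^{\|\phi\|}.\tag{1}$$

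The second fact is a recursive reading of Definition 2.2.

**Lemma 3.1.** *A fullpath $\pi$ is a $0$-deviation from $\sigma$ iff $\pi_0=\sigma_0$ and $\pi\vDash NNG\neg\mathbf v$. It is an $(i+1)$-deviation from $\sigma$ iff $\pi_0=\sigma_0$ and $\pi_{\ge1}$ is an $i$-deviation from $\sigma_{\ge1}$.* ∎

The third fact is the familiar basis of tableau constructions. Given a CTL\* formula $\psi$, the **type** of a fullpath is the set of subformulas of $\psi$ true on it.

**Lemma 3.2.** *Let $w\pi$ and $w\pi'$ be fullpaths of one structure, where $w$ is a world. If $\pi$ and $\pi'$ have the same type, so do $w\pi$ and $w\pi'$.*

*Proof.* We use induction on subformulas. The truth of $p$ or $A\alpha$ depends only on $w$. The Boolean cases are immediate, and the truth of $N\alpha$ is read from the type of the tail. The remaining case follows from the expansion law
$$\alpha\,U\beta\equiv\beta\vee(\alpha\wedge N(\alpha\,U\beta)).\tag{2}$$
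∎

## 4. Translation into CTL\*

The main task is to express $\triangle\phi$ in CTL\* when $\phi$ is a CTL\* formula. We fix such a $\phi$. Let $\Phi$ be the set of its subformulas, listed so that each comes after its proper subformulas.

### 4.1 Inserting Negations

For $D\subseteq\Phi$, the formula $\psi^D$ will be $\psi$ with a negation inserted before each member of $D$. We do not look inside the scope of $A$.

**Definition 4.1.** For $\psi\in\Phi$ and $D\subseteq\Phi$, let
$$\psi^D=\begin{cases}\neg[\psi]_D&\text{if }\psi\in D,\\ [\psi]_D&\text{otherwise,}\end{cases}$$
where $[\psi]_D$ is defined recursively by the middle column below. The last column defines a one-step unfolding, in which a second set $D'\subseteq\Phi$ is used at the next position.

| $\psi$ | $[\psi]_D$ | $[\psi]_{D,D'}$ |
|---|---|---|
| $p$ or $A\alpha$ | $\psi$ | $\psi$ |
| $\neg\alpha$ | $\neg\alpha^D$ | $\neg\alpha^D$ |
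| $\alpha\wedge\beta$ | $\alpha^D\wedge\beta^D$ | $\alpha^D\wedge\beta^D$ |
| $N\alpha$ | $N\alpha^D$ | $N\alpha^{D'}$ |
| $\alpha\,U\beta$ | $\alpha^D\,U\beta^D$ | $\beta^D\vee(\alpha^D\wedge N\psi^{D'})$ |

We let
$$\mathrm{step}(D,D')=\bigwedge_{\psi\in\Phi}\big(\psi^D\leftrightarrow[\psi]_{D,D'}\big).$$
For fullpaths $\pi$ and $\sigma$, we write $\pi\sim_D\sigma$ iff
$$\pi\vDash\psi\iff\sigma\vDash\psi^D\qquad\text{for all }\psi\in\Phi .$$

Note that $[\psi]_D$ depends only on which *proper* subformulas of $\psi$ are in $D$. This lets any path imitate any other.

**Lemma 4.2.** *For all fullpaths $\pi$ and $\sigma$ there is a set $D$ with $\pi\sim_D\sigma$.*

*Proof.* We decide membership of $D$ in the order of the list. When we reach $\psi$, the formula $[\psi]_D$ is already fixed. We put $\psi$ in $D$ iff the truth value of $\psi$ on $\pi$ differs from that of $[\psi]_D$ on $\sigma$. ∎

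While two paths share a world, either one suffices to tell how $D$ changes.

**Lemma 4.3.** *Suppose that $\pi_0=\sigma_0$ and $\pi_{\ge1}\sim_{D'}\sigma_{\ge1}$. Then $\pi\sim_D\sigma$ iff $\sigma\vDash\mathrm{step}(D,D')$.*

*Proof.* Let $\psi\in\Phi$, and assume that $\pi\vDash\alpha\iff\sigma\vDash\alpha^D$ for each proper subformula $\alpha$ of $\psi$. Then
$$\pi\vDash\psi\iff\sigma\vDash[\psi]_{D,D'}.\tag{3}$$
In the first row of the table this holds because $\pi_0=\sigma_0$. In the next two it holds by the assumption, and in the fourth because $\pi_{\ge1}\sim_{D'}\sigma_{\ge1}$. In the last row we use both of these together with (2).

($\Longrightarrow$) If $\pi\sim_D\sigma$, then (3) holds for every $\psi$. Hence $\psi^D$ and $[\psi]_{D,D'}$ agree on $\sigma$.

($\Longleftarrow$) If $\sigma\vDash\mathrm{step}(D,D')$, then (3) gives $\pi\vDash\psi\iff\sigma\vDash\psi^D$, by induction along the list. ∎

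We order the subsets of $\Phi$ lexicographically: $D<D'$ iff the first formula in the list on which they differ belongs to $D'$. This is a linear order. The next lemma is the key to the translation.

**Lemma 4.4.** *If $\mathrm{step}(D,D')$ holds on some fullpath, then $D\le D'$.*

*Proof.* Suppose that $D>D'$, and let $\psi\in D\setminus D'$ be the first formula on which they differ. Then $\alpha^{D'}=\alpha^D$ for each proper subformula $\alpha$ of $\psi$, and $\psi^{D'}=[\psi]_D$.

It follows that $[\psi]_{D,D'}\equiv[\psi]_D$. In the first four rows of the table the two formulas are identical, and in the last row the equivalence is (2). But $\psi^D=\neg[\psi]_D$, so the conjunct of $\mathrm{step}(D,D')$ for $\psi$ is unsatisfiable. ∎

**Example 4.5.** Let $\phi=Fp$ and $D=\{Fp\}$. Then
$$\mathrm{step}(\emptyset,\emptyset)\equiv\top,\quad \mathrm{step}(\emptyset,D)\equiv p,\quad \mathrm{step}(D,D)\equiv\neg p,\quad \mathrm{step}(D,\emptyset)\equiv\bot .$$
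Reading a common prefix backwards, a disagreement about $Fp$ lasts until we meet $p$, and it never returns.

### 4.2 Describing Deviations

We now define a formula $\mathrm{dev}(D)$ stating that some deviation $\pi$ from the current path $\sigma$ has $\pi\sim_D\sigma$.

**Definition 4.6.** For $T\subseteq\Phi$, let $\chi_T=\bigwedge_{\psi\in T}\psi\wedge\bigwedge_{\psi\in\Phi\setminus T}\neg\psi$. Let $\chi_{T,D}$ be the same conjunction with $\psi^D$ in place of each $\psi$. We put
$$\mathrm{start}(D)=\bigvee_{T\subseteq\Phi}\big(\chi_{T,D}\wedge E(\chi_T\wedge NNG\neg\mathbf v)\big),$$
and, by recursion from the largest $D$ downwards,
$$\mathrm{dev}(D)=\mathrm{step}(D,D)\ U\ \Big(\mathrm{start}(D)\vee\bigvee_{D'>D}\big(\mathrm{step}(D,D')\wedge N\,\mathrm{dev}(D')\big)\Big).$$

We have $\pi\sim_D\sigma$ iff $\pi\vDash\chi_T$ and $\sigma\vDash\chi_{T,D}$ for some $T$. So, by Lemma 3.1, $\sigma\vDash\mathrm{start}(D)$ iff some $0$-deviation $\pi$ from $\sigma$ has $\pi\sim_D\sigma$.

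**Lemma 4.7.** *We have $\sigma\vDash\mathrm{dev}(D)$ iff some deviation $\pi$ from $\sigma$ has $\pi\sim_D\sigma$.*

*Proof.* ($\Longleftarrow$) Let $\pi$ be an $i$-deviation from $\sigma$ with $\pi\sim_D\sigma$. We use induction on $i$, for all $\sigma$ and $D$ at once. If $i=0$, then $\sigma\vDash\mathrm{start}(D)$ and we are done.

If $i>0$, Lemma 4.2 gives $D'$ with $\pi_{\ge1}\sim_{D'}\sigma_{\ge1}$. Lemmas 3.1 and 4.3 and the induction hypothesis give
$$\sigma\vDash\mathrm{step}(D,D')\wedge N\,\mathrm{dev}(D').$$
By Lemma 4.4, $D'\ge D$. If $D'>D$, the right-hand side of the Until in $\mathrm{dev}(D)$ holds on $\sigma$. If $D'=D$, then $\sigma\vDash\mathrm{dev}(D)$ by (2).

($\Longrightarrow$) Call $\sigma$ *$D$-good* iff it has a deviation $\pi$ with $\pi\sim_D\sigma$. We claim that

$(*)$ if $\sigma\vDash\mathrm{step}(D,D')$ and $\sigma_{\ge1}$ is $D'$-good, then $\sigma$ is $D$-good.

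Indeed, if $\pi'$ is the witness for $\sigma_{\ge1}$, then $\sigma_0\pi'$ is a deviation from $\sigma$ by Lemma 3.1, and $\sigma_0\pi'\sim_D\sigma$ by Lemma 4.3.

We now use downward induction on $D$. Let $\sigma\vDash\mathrm{dev}(D)$, with the Until fulfilled at position $j$. Then $\sigma_{\ge j}$ is $D$-good, either because it satisfies $\mathrm{start}(D)$, or by the induction hypothesis and $(*)$. Applying $(*)$ with $D'=D$ at positions $j-1,\dots,0$ shows that $\sigma$ is $D$-good. ∎

**Corollary 4.8.** *For every CTL\* formula $\phi$,*
$$\triangle\phi\ \equiv\ \phi\vee\bigvee_{D\subseteq\Phi}\big(\mathrm{dev}(D)\wedge\phi^D\big).$$
*The right-hand side is a CTL\* formula with $\mathcal O(n4^n)$ distinct subformulas, where $n=\|\phi\|$.*

*Proof.* Each deviation $\pi$ from $\sigma$ has $\pi\sim_D\sigma$ for some $D$, by Lemma 4.2. Whenever $\pi\sim_D\sigma$, we have $\pi\vDash\phi$ iff $\sigma\vDash\phi^D$. The equivalence therefore follows from Lemma 4.7.

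The formulas $\psi^D$ have $\mathcal O(n2^n)$ distinct subformulas in total. Each of the $4^n$ formulas $\mathrm{step}(D,D')$ adds $\mathcal O(n)$ more. For each of the $2^n$ sets $D$, the formula $\mathrm{start}(D)$ adds $\mathcal O(n2^n)$ and $\mathrm{dev}(D)$ adds $\mathcal O(2^n)$. ∎

### 4.3 RoCTL\* to CTL\*

It remains to apply Corollary 4.8 from the inside out.

**Theorem 4.9.** *There are a constant $C$ and a computable truth-preserving translation $\tau$ from RoCTL\* into CTL\* such that, whenever $\phi$ has at most $h$ nested $\blacktriangle$ operators,*
$$\|\tau(\phi)\|\le\exp_h(C|\phi|)\qquad\text{and}\qquad|\tau(\phi)|\le\exp_{h+1}(C|\phi|).$$

*Proof.* We first replace each $O\alpha$ by the equivalent $A(NG\neg\mathbf v\to\alpha)$, at linear cost. We then perform $h$ rounds. In each round, every innermost subformula $\blacktriangle\alpha\equiv\neg\triangle\neg\alpha$ is replaced using Corollary 4.8. This preserves truth and lowers the nesting depth by one.

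Suppose that a round begins with $s$ distinct subformulas. Each subformula of the result is either the image of one of these or a subformula of one of at most $s$ replacements. So the round ends with $s'\le s+s\cdot\mathcal O(s4^s)\le2^{cs}$ distinct subformulas, for an absolute integer constant $c\ge1$. Since $2c\le2^c$, we have $2cs'\le2^{2cs}$. Iterating this $h$ times gives the first bound, and the second follows from (1). ∎

As CTL\* is a fragment of RoCTL\*, the two logics are expressively equivalent. Moreover, $\phi$ is satisfiable in a RoCTL-structure iff $\tau(\phi)\wedge AGEN\neg\mathbf v$ is satisfiable in some structure. This is because the second conjunct says that the reachable worlds form a RoCTL-structure.

## 5. Optimality of the Translation

By Lemma 3.2, a CTL\* formula $\psi$ can use a prefix to separate at most $2^{\|\psi\|}$ continuations. We will give a short RoCTL\* formula that separates a tower of them. The prefix will spell out a nested set $x$, the continuation will name a nested set $y$, and the formula will test whether $x=y$.

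We fix $h\ge1$ and $l\ge3$.

**Definition 5.1.** Let $X_{-1}=\{1,\dots,2l\}$, whose members we do not regard as sets. For $0\le k\le h$, let $X_k$ consist of the subsets of $X_{k-1}$ with exactly $|X_{k-1}|/2$ elements. The members of $X_k$ have **level** $k$. We let $X=X_0\cup\dots\cup X_h$.

For $m\ge3$ the number $\binom{2m}{m}$ is even and at least $2\cdot2^m$. By induction,
$$|X_h|\ge2\exp_{h+1}(l).\tag{4}$$
The sets $X_k$ are pairwise disjoint, and the members of each are non-empty and of equal size. Hence
$$x\subseteq y\iff x=y\qquad\text{for all }x,y\in X.\tag{5}$$

We now encode these sets twice, as words and as worlds. We use atoms $a_i,b_i$ for $1\le i\le2l$, and atoms $o_k,e_k$ to mark where a set of level $k$ opens and ends.

**Definition 5.2.** For $x\in X_0$, the word $\mathrm{code}(x)$ is the single label $\{o_0\}\cup\{a_i:i\in x\}$. For $x=\{x_1,\dots,x_m\}\in X_k$ with $k\ge1$, listed in any fixed order, let
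$$\mathrm{code}(x)=\{o_k\}\ \mathrm{code}(x_1)\cdots\mathrm{code}(x_m)\ \{e_k\}.$$
For non-empty $Y\subseteq X_h$, the structure $M_Y$ has the following worlds.

1. For each $x\in X_h$ there is a **chain** $u_x$ of fresh worlds whose labels spell $\mathrm{code}(x)$. Each world of the chain leads only to the next, except that the last leads to every member of $Y$.
2. Each $y\in X$ is a world. It leads to $z$ and, if its level is positive, to each of its elements. It is labelled $\mathbf v$ iff its level is below $h$. If its level is $0$, it is also labelled $b_i$ for each $i\in y$. It has no other labels.
3. There is an unlabelled world $z$, which leads only to itself.

Every world has a successor not labelled $\mathbf v$, so $M_Y$ is a RoCTL-structure. A fullpath starting in a chain finishes that chain, descends through sets $y_h\ni y_{h-1}\ni\dots\ni y_j$, and then stays at $z$. We call $y_j$ its **last set**. Each descent is a failure, so a deviation can go just one level deeper.

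**Lemma 5.3.** *Let $\sigma$ start in a chain and have last set $y$, and let $y'\in X$ have lower level than $y$. Then $y'$ is the last set of a deviation from $\sigma$ iff $y'\in y$.*

*Proof.* ($\Longleftarrow$) Replacing the tail $yz^\omega$ of $\sigma$ by $yy'z^\omega$ gives such a deviation.

($\Longrightarrow$) Let $y'=\pi_j$, where $\pi$ is an $i$-deviation from $\sigma$. As $y'$ is not on $\sigma$, we have $j>i$. As $y'$ is labelled $\mathbf v$, we have $j\le i+1$. So the predecessor of $y'$ on $\pi$ lies on $\sigma$. This predecessor is a set containing $y'$, and its level is at most that of $y$. The only set on $\sigma$ of such a level is $y$. ∎

**Definition 5.4.** Let
$$f_0=\bigwedge_{i=1}^{2l}(a_i\to Fb_i),\qquad f_k=(o_{k-1}\to\triangle f_{k-1})\ U\ e_k\quad(1\le k\le h).$$

The formula $f_h$ has length $\mathcal O(h+l)$ and $h$ nested $\triangle$ operators.

**Lemma 5.5.** *Let $x\in X_k$ with $0\le k\le h$. Let $\sigma$ be a fullpath of $M_Y$ whose labels begin with $\mathrm{code}(x)$, and whose last set $y$ has level at least $k$. Then $\sigma\vDash f_k$ iff $x=y$.*

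*Proof.* We use induction on $k$. By (5), it suffices to show that $\sigma\vDash f_k$ iff $x\subseteq y$. For $k=0$ this holds because $\sigma\vDash a_i$ iff $i\in x$, and $\sigma\vDash Fb_i$ iff $i\in y$.

Let $k\ge1$. The first $e_k$ on $\sigma$ ends $\mathrm{code}(x)$. The earlier positions labelled $o_{k-1}$ are exactly those at which the codes of the elements $x'\in x$ begin. Let $\rho$ be the suffix of $\sigma$ at the position for $x'$. It suffices to show that $\rho\vDash\triangle f_{k-1}$ iff $x'\in y$.

Chains do not branch, so the labels of $\rho$ and of all its deviations begin with $\mathrm{code}(x')$. By Lemma 5.3, the last sets of all these paths have level at least $k-1$. By the induction hypothesis, $\rho\vDash\triangle f_{k-1}$ iff one of them has last set $x'$. By Lemma 5.3 again, this happens iff $x'\in y$. ∎

The succinctness theorem now follows by counting types.

**Theorem 5.6.** *Every CTL\* formula $\psi\equiv f_h$ satisfies $|\psi|\ge\|\psi\|\ge\exp_h(l)$. Consequently, no truth-preserving translation from RoCTL\* into CTL\* has elementary length.*

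*Proof.* We work in $M_Y$ with $Y=X_h$. By Lemma 5.5, for all $x,y\in X_h$,
$$u_x\,y\,z^\omega\vDash\psi\iff x=y .$$
Suppose that $xz^\omega$ and $yz^\omega$ have the same type. Applying Lemma 3.2 along the chain, so do $u_x\,x\,z^\omega$ and $u_x\,y\,z^\omega$. The first of these satisfies $\psi$, so the second does too, and $x=y$. Thus $2^{\|\psi\|}\ge|X_h|$, and (4) gives the bound.

A translation of length at most $\exp_k(|\phi|)$ would contradict this bound for $h=k+1$ and large $l$, since $|f_h|=\mathcal O(h+l)$. ∎

McCabe-Dansted et al. [2013] also bound translations that only preserve truth at worlds, and translations into tree automata. Their counting argument applies to our examples as follows. A formula is **true at a world** iff it holds on some fullpath starting there.

**Corollary 5.7.** *A CTL\* formula $\psi$ true at the same worlds as $Of_h$ has $\|\psi\|\ge\exp_{h-1}(l)$. An alternating parity tree automaton that accepts the unwinding of a RoCTL-structure at a world iff $Of_h$ is true there has at least $\exp_h(l)$ states.*

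*Proof.* Let $w_x$ be the first world of $u_x$. In $M_{\{y\}}$ the only failure-free fullpath from $w_x$ is $u_x\,y\,z^\omega$. So, by Lemma 5.5, $Of_h$ is true at $w_x$ iff $x=y$.

For the formula, let $K(w)$ be the set of types of fullpaths starting at $w$. For the automaton, let $K(w)$ be the set of states from which it accepts the unwinding at $w$. In both cases $K(w)$ determines the verdict at $w$, and for $y\in X_h$ the set $K(y)$ does not depend on $Y$.

If $w$ has a single successor $w'$, then $g(w)$ and $K(w')$ determine $K(w)$. For the automaton this follows from the definition of a run. For the formula, the induction of Lemma 3.2 computes the type of $w\pi$ from $g(w)$, $K(w')$ and the type of $\pi$. In that induction, $A\alpha$ holds at $w$ iff $\alpha$ is computed to be true for every type in $K(w')$.

Hence, if $K(x)=K(y)$ for $x,y\in X_h$, the verdict at $w_x$ is the same in $M_{\{x\}}$ and $M_{\{y\}}$, and so $x=y$. There are at most $2^{2^{\|\psi\|}}$ possible sets $K(y)$ for the formula, and at most $2^q$ for an automaton with $q$ states. Both bounds follow from (4). ∎

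## 6. Conclusion

We have reproved from the semantics that RoCTL\* is expressively equivalent to CTL\* and non-elementarily more succinct. The translation is the single identity of Corollary 4.8, applied from the inside out. It works because the set of inserted negations changes monotonically along a path. The lower bound needs only the fact that a prefix sees its continuation through a type.

Measured in distinct subformulas, the worst-case cost of $h$ nested Robustly operators is exactly $h$ exponentials. Measured in length, it lies between $h$ and $h+1$ exponentials, and we leave open which is correct.
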